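\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short proof of the Izosimov--Khesin criterion\\ for steady 2D Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equilibria of an ideal fluid on a surface obey sign conditions on finitely many
circulations. By a theorem of Izosimov and Khesin, a Morse-type coadjoint orbit of
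the group of area-preserving diffeomorphisms of a compact surface, with or without
boundary, admits a steady flow for some metric exactly when its circulation function
is balanced. We give a short elementary proof of this theorem. The velocity 1-form is
changed only by differentials of functions. This reduces the construction along a
separatrix to averaging a function of one variable, and the gluing to taking a convex
combination. Neither the classification of coadjoint orbits nor the Morse--Darboux
lemma is used.
\end{abstract}

\tableofcontents

\section{Introduction}

An ideal fluid evolves within one coadjoint orbit of the group of volume-preserving
diffeomorphisms \cite{Arn66,AK}. It is therefore a basic question which orbits contain
an equilibrium. For surfaces, Izosimov and Khesin \cite{IK} answered it under the
assumptions that the vorticity is a simple Morse function and that one may choose any
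metric with the given area form. Their criterion is that the circulation function be
\emph{balanced}: at each saddle of the vorticity, the circulations over the two
separatrix loops must be non-zero and of one sign.

In this paper we give a short proof of this criterion in its full generality, using
only textbook tools.

\begin{example}
Let the vorticity $F$ on a disk with area form $\omega$ be constant on the boundary
and have three critical points: two maxima and a saddle. The level through the saddle
is a figure eight enclosing two lobes $D_1$, $D_2$, and the circulations over its loops
are $-\int_{D_1}F\omega$ and $-\int_{D_2}F\omega$. So the orbit admits a steady flow
precisely when the total vorticities of the lobes are both positive or both negative.
\end{example}

The general statement is Theorem B of \cite{IK}.

\medskip
\noindent{\bf Theorem A (= Theorem \ref{thm:main}).}
{\it On a compact symplectic surface, with or without boundary, the Morse-type
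coadjoint orbits admitting a steady flow are exactly those with a balanced circulation
function.}
\medskip

We also give a quick derivation of its refinement for closed surfaces, Theorem C of
\cite{IK}.

\medskip
\noindent{\bf Theorem B (= Theorem \ref{thm:closed}).}
{\it On a closed surface, a circulation function is balanced exactly when it is totally
negative. For a fixed vorticity, such functions form a bounded open convex polytope,
which may be empty.}
\medskip

Let us compare the argument with that of \cite{IK}, the only earlier proof known to us.
(Topological obstructions to steady flows were found before by Ginzburg and Khesin
\cite{GK}.) Most of the work lies in sufficiency. In \cite{IK} a new primitive of the
vorticity 2-form is assembled piece by piece. That it lies on the right orbit then
follows from the classification of orbits, which rests on the symplectic
classification of simple Morse functions \cite{IKM}. We start from a 1-form $\alpha$ on
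the orbit and look for the velocity 1-form as $\alpha+\dd\phi$. Its vorticity,
circulations and orbit are then automatically correct, so no classification is needed.
Away from the zeros of the velocity, all that remains is an inequality for the
derivative of $\phi$ along vorticity levels. The individual steps simplify as follows.
\begin{enumerate}[label=\roman*)]
\item The two-dimensional construction around a figure eight in
\cite[Appendix A]{IK} is replaced by one averaging formula on each loop.
\item Interpolation of primitives on cylinders is replaced by a convex combination of
two functions $\phi$. Regular levels with zero vorticity or zero circulation need no
separate treatment.
\item The cochain argument on a subdivided Reeb graph is replaced by one upward pass
through the graph.
\item The Morse--Darboux lemma \cite{CDV} is not needed in either direction. Necessity
uses the ordinary Morse lemma, and in sufficiency only Taylor series at critical points
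have to be normalized.
\end{enumerate}

Several ingredients are taken from \cite[Section 4]{IK} and are verified again below.
These are the explicit flows in action-angle coordinates and in normal form at a
critical point, the sign rule \eqref{eq:sign}, the recovery of the metric from the
velocity and its 1-form, and the observation that balance at merging saddles allows
one to make the Bernoulli function single-valued. Trading a metric for a form
satisfying a positivity condition goes back to Calabi \cite{Cal} and Sullivan
\cite{Sul}, and is standard for non-vanishing Euler flows \cite{CV,PRT}. Treating jets
at a critical point separately from the remainder is also a familiar device; see
\cite{ADLT} for a recent use in a related problem on Laplacians with a variable metric.

\section{Euler equation and circulation functions}

\subsection{Steady flows and compatible metrics}

Throughout, $(M,\omega)$ is a compact symplectic surface whose boundary may be
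non-empty, and smooth means $C^\infty$. A Riemannian metric $g$ is \emph{compatible}
if its area form is $\omega$. We write $u^\flat=g(u,\cdot)$. A \emph{steady flow} of
$g$ is a divergence-free field $u$, tangent to $\partial M$, for which $\nabla_uu$ is a
gradient. As $(\nabla_uu)^\flat=i_u\dd u^\flat+\frac12\dd|u|^2$, the last condition
says that
\begin{equation}\label{eq:euler}
i_u\dd u^\flat=-\dd B
\end{equation}
for some function $B$ on $M$, the Bernoulli function.

\begin{lemma}\label{lem:metric}
Let $u$ be a vector field and $\beta$ a $1$-form on an open subset of $M$. On the set
$W=\{\beta(u)>0\}$ there is exactly one compatible metric with $u^\flat=\beta$, namely
\begin{equation}\label{eq:metric}
g=\frac{\beta^2+(i_u\omega)^2}{\beta(u)}\,.
\end{equation}
Consequently, a compatible metric with $u^\flat=\beta$ on an open set $V$ extends to
such a metric on $V\cup W$.
\end{lemma}

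\begin{proof}
At a point of $W$, take $w\in\ker\beta$ with $\omega(u,w)=1$. The requirements on $g$
read $g(u,u)=\beta(u)$, $g(u,w)=0$, $g(w,w)=1/\beta(u)$, which is \eqref{eq:metric}.
By uniqueness, the metrics on $V$ and $W$ agree on $V\cap W$.
\end{proof}

\subsection{Morse-type orbits and Reeb graphs}

A \emph{coadjoint orbit} is an orbit of the group of symplectomorphisms of $M$ acting
by pullback on cosets $[\alpha]\in\Omega^1(M)/\dd\Omega^0(M)$. It \emph{admits a steady
flow} if it contains $[u^\flat]$ for a steady flow $u$ of some compatible metric.

The \emph{vorticity} of $[\alpha]$ is the function $F$ with $\dd\alpha=F\omega$. A
\emph{level} is a connected component of a fiber of $F$. The orbit of $[\alpha]$ is
\emph{Morse-type} if $F$ is a \emph{simple} Morse function: it is locally constant on
$\partial M$, has no critical points there, and no two of its critical points share a
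level. Then a regular level is a circle, while a critical level is either an extremum
point or a figure eight, made of two \emph{loops} $\ell_1,\ell_2$ meeting at a saddle.

The space of levels is the \emph{Reeb graph} $\Gamma$. Its vertices are the critical
levels and the boundary circles, and we direct its edges so that $F$ increases. A
figure eight is a 3-valent vertex with one or two incoming edges. All other vertices
are 1-valent.

Define the field $X$ by $i_X\omega=-\dd F$. Each regular level, and each loop with its
saddle removed, is a single trajectory of $X$. We orient these curves by $X$, that is,
as boundaries of the sets of smaller values of $F$. The \emph{circulation function}
assigns to a regular level $\ell$ the number $\cc(\ell)=\int_\ell\alpha$. Along the
three edges at a figure eight, regular levels tend to $\ell_1$, $\ell_2$ and
$\ell_1\cup\ell_2$. Hence the limits of $\cc$ at this vertex are
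\[
c_1=\int_{\ell_1}\alpha,\qquad c_2=\int_{\ell_2}\alpha,\qquad c_1+c_2 .
\]

\begin{definition}
The function $\cc$ is \emph{balanced} if at every 3-valent vertex its three limits are
all positive or all negative, that is, if $c_1c_2>0$ for every figure eight.
\end{definition}

Symplectomorphisms carry oriented loops to oriented loops, so this is a property of
the orbit.

By a \emph{first integral} we mean a smooth function $h$ with $\dd h(X)=0$, or
equivalently $\dd h\wedge\dd F=0$. Suppose that $\beta=(hX)^\flat$ near a regular level
or a loop $\ell$, where $h$ is a first integral. Then $h$ is constant on $\ell$ and
$\beta(X)=h|X|^2$. So at all non-critical points of $\ell$ we have
\begin{equation}\label{eq:sign}
\sign\beta(X)=\sign h=\sign\int_\ell\beta .
\end{equation}

\section{Steady flows and balanced circulations}

\subsection{Orbits with steady flows}

\begin{theorem}[Izosimov--Khesin]\label{thm:main}
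Let $\mathcal O$ be a Morse-type coadjoint orbit on a compact symplectic surface, with
or without boundary. It admits a steady flow if and only if its circulation function is
balanced.
\end{theorem}

\begin{proof}[Proof of the ``only if'' part]
Let $u$ be a steady flow with $[u^\flat]\in\mathcal O$, and put $\alpha=u^\flat$. The
form $i_u\omega$ is closed, and so is $F\,i_u\omega$ by \eqref{eq:euler}. Hence
$\dd F\wedge i_u\omega=0$, that is, $\dd F(u)=0$. Thus $u=hX$ away from critical
points, and $h$ is a first integral because $\dive u=0$.

Near a saddle $O$, choose Morse coordinates in which $F=F(O)+xy$, and let
$r^2=x^2+y^2$. The components of $u$ satisfy $yu_1+xu_2=0$. So $u_1$ vanishes for
$x=0$, and $u=(u_1/x)(x\partial_x-y\partial_y)$ with $u_1/x$ smooth. The field $X$ is
$x\partial_x-y\partial_y$ times a non-vanishing function. Therefore $h$ extends
smoothly to $O$, and it equals $h(O)$ on both loops. By \eqref{eq:sign}, both $c_1$
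and $c_2$ have the sign of $h(O)$.

It remains to exclude $h(O)=0$. In that case $h$ vanishes on both axes, so $h=xy\,k$
with $k$ smooth. Since $X^\flat=*\dd F$, the equation $\dd\alpha=F\omega$ reads
\[
F=\dive(h\nabla F)=k\,|\nabla F|^2+xy\,\dive(k\nabla F).
\]
On the axes this gives $F(O)=k\,|\nabla F|^2$. Evaluating at $O$, we get $F(O)=0$.
Then $k$ vanishes on the axes away from $O$, and so $k(O)=0$. Thus $h\nabla F$ is of
order $r^4$, and its divergence $F$ is of order $r^3$. This contradicts $F=xy$.
\end{proof}

\subsection{Construction of a steady flow in a given coset}

Fix any 1-form $\alpha$ with $[\alpha]\in\mathcal O$, and assume that its circulation
function is balanced.

\begin{definition}
An \emph{adapted pair} $(\beta,h)$ on an open set $U\subset M$ consists of a 1-form
$\beta=\alpha+\dd\phi$, where $\phi\in C^\infty(U)$, and a first integral $h$ on $U$,
such that $\beta=(hX)^\flat$ for some compatible metric on $U$.
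\end{definition}

We construct adapted pairs near critical points, then near figure eights, and then on
all of $M$. At the end we rescale $h$ to obtain \eqref{eq:euler}.

Call a function or tensor \emph{flat} at a point if its Taylor series there is zero.
The following classical fact \cite{Bir} concerns only Taylor series. We recall its
proof in Appendix A.

\begin{lemma}[Birkhoff normal form]\label{lem:birkhoff}
Near a non-degenerate critical point $O$ of $F$ there are coordinates $p,q$ centered
at $O$ such that $\omega-\dd p\wedge\dd q$ and $F-\zeta(s)$ are flat at $O$. Here
$\zeta$ is smooth, $\zeta'(0)\ne0$, and $s=\frac12(p^2\pm q^2)$, with the upper sign at
an extremum and the lower sign at a saddle.
\end{lemma}

\begin{proposition}\label{prop:point}
Near every critical point $O$ there is an adapted pair in which $h$ is a smooth
function of $F$ and $h\neq0$ away from $O$. If $O$ is a saddle, then $h(O)$ can be made
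positive or negative at will.
\end{proposition}

\begin{proof}
First consider the model $\omega_0=\dd p\wedge\dd q$, $F_0=\zeta(s)$, for which
$X_0=\zeta'(s)(\mp q\,\partial_p+p\,\partial_q)$. Put
$\eta(s)=\frac12\int_0^1\zeta(ts)\,\dd t$ and
\[
\beta_0=\eta\,(p\,\dd q-q\,\dd p)+k\,\dd(pq),\qquad
g_0=\lambda\,\dd p^2+\lambda^{-1}\dd q^2,\qquad
h_0=\lambda\,\frac{k+\eta}{\zeta'}\,.
\]
At an extremum take $k=0$ and $\lambda=1$. At a saddle take any constant $k$ with
$|k|>|\eta(0)|$ and $\lambda=\sqrt{(k-\eta)/(k+\eta)}$; the choice of $\sign k$ gives
either sign of $h_0(O)$. In both cases $\dd\beta_0=2(s\eta)'\,\omega_0=F_0\,\omega_0$,
the metric $g_0$ has area form $\omega_0$, and the field
\[
u_0=h_0X_0=\lambda\,(k+\eta)(\mp q\,\partial_p+p\,\partial_q)
\]
satisfies $g_0(u_0,\cdot)=(k-\eta)\,q\,\dd p+(k+\eta)\,p\,\dd q=\beta_0$. Moreover,
near $O$ we have $\beta_0(u_0)=|u_0|^2\ge Cr^6$, where $r^2=p^2+q^2$ and $C>0$. Indeed,
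$k+\eta(0)\ne0$ at a saddle, while at an extremum $s=r^2/2$ and
$\eta'(0)=\zeta'(0)/4\ne0$.

Now we restore the flat terms. Since $\zeta'(0)\ne0$, we can write $h_0$ as a smooth
function of $F_0$. Let $h$ be the same function of $F$, and let $u=hX$. The 2-form
$F\omega-\dd\beta_0$ is flat, so integration along rays gives it a flat primitive.
Adding this primitive to $\beta_0$, we get a form $\beta$ with $\dd\beta=\dd\alpha$, so
that $\beta-\alpha$ is exact near $O$. The objects $\beta,u,\omega$ differ from
$\beta_0,u_0,\omega_0$ by flat terms. Hence $\beta(u)\ge Cr^6/2$ near $O$. In a
punctured neighborhood, therefore, $h\ne0$ and \eqref{eq:metric} defines a metric $g$.
In the expression
\[
g-g_0=\frac{\beta^2+(i_u\omega)^2-\beta(u)\,g_0}{\beta(u)}
\]
the numerator is flat, because for the model it is zero by Lemma \ref{lem:metric}. Each
derivative of $1/\beta(u)$ grows at most like a power of $1/r$. So $g-g_0$ extends
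smoothly by zero to $O$. Thus $g$ is a smooth metric near $O$, and by continuity it is
compatible and satisfies $u^\flat=\beta$ at $O$ as well.
\end{proof}

\begin{proposition}\label{prop:eight}
Near every figure eight there is an adapted pair with $h\ne0$.
\end{proposition}

\begin{proof}
Near the saddle $O$, take a pair $(\beta,h)$ from Proposition \ref{prop:point} for
which $h(O)$ has the common sign of $c_1$ and $c_2$. Cutting off $\phi$ away from $O$,
we may assume that $\beta=\alpha+\dd\phi$ is defined on $M$. Being a function of $F$,
the factor $h$ extends to a neighborhood of the figure eight, and so does $u=hX$.

Parametrize $\ell_i\setminus\{O\}$ by the time $t\in\R$ of the flow of $u$, and let
$b(t)$ be the value of $\beta(u)$ along it. Then $b=|u|^2>0$ for large $|t|$, and
$\int_\R b\,\dd t=|c_i|>0$. Choose $R$ such that $b>0$ for $|t|\ge R$ and
$\int_{-R}^Rb\,\dd t>0$. Let $\kappa\colon\R\to[0,1]$ be smooth, compactly supported,
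and equal to $1$ on $[-R,R]$. The weighted mean
$\bar b=\int\kappa b\,\dd t\big/\!\int\kappa\,\dd t$ is positive. The function
$\psi(t)=\int_{-\infty}^t\kappa\,(\bar b-b)\,\dd t'$ has compact support and satisfies
\[
b+\psi'=(1-\kappa)\,b+\kappa\,\bar b>0 .
\]
Extend $\psi$ to a smooth function on $M$ vanishing near $O$ and on the other loop, and
add $\dd\psi$ to $\beta$.

After doing this for both loops, $\beta$ is unchanged near $O$, and the open set
$\{\beta(u)>0\}$ contains the rest of the figure eight. By Lemma \ref{lem:metric}, the
metric given near $O$ extends to a neighborhood of the figure eight.
\end{proof}

\begin{proposition}\label{prop:global}
There is an adapted pair on $M$ with $h\neq0$ on all figure eights.
\end{proposition}

\begin{proof}
Let $U_1$ be the union of all regular levels, including the boundary circles. Each
component of $U_1$ is a cylinder with action-angle coordinates $S$ and
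$\theta\in\R/\Z$, in which $\omega=\dd S\wedge\dd\theta$, $F=F(S)$, and
$X=F'(S)\,\partial_\theta$. (If $T(F)$ is the period of $X$, then $\dd S=T\,\dd F$, and
$T\theta$ is the time along $X$ from a fixed transversal.) Set
\[
\beta_1=\cc(S)\,\dd\theta,\qquad h_1=\cc(S)/F'(S).
\]
Then $\beta_1=(h_1X)^\flat$ for the metric $\dd S^2+\dd\theta^2$. The Stokes formula
gives $\cc'(S)=F$, so $\beta_1$ and $\alpha$ have equal differentials and equal
integrals over levels. Hence $\beta_1=\alpha+\dd\phi_1$, and $(\beta_1,h_1)$ is adapted
on $U_1$.

Let $U_2$ be a union of small disjoint neighborhoods of the critical levels, the one
containing a critical point $O$ being a component of $\{|F-F(O)|<\delta\}$.
Propositions \ref{prop:point} and \ref{prop:eight} give an adapted pair
$(\beta_2=\alpha+\dd\phi_2,\,h_2)$ on $U_2$ with $h_2\ne0$ on $U_1\cap U_2$ and on the
figure eights. Let $\chi\colon M\to[0,1]$ be a cutoff supported in $U_2$, equal to $1$
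near the critical levels, and depending only on $F$ on each component of $U_2$. Put
\[
\beta=\alpha+\dd\bigl((1-\chi)\phi_1+\chi\phi_2\bigr),\qquad
h=(1-\chi)h_1+\chi h_2 .
\]
Since $\dd\chi(X)=0$, the function $h$ is a first integral, and on $U_1\cap U_2$ we have
\[
\beta(X)=(1-\chi)\,\beta_1(X)+\chi\,\beta_2(X).
\]
The set $U_1\cap U_2$ is a union of regular levels. By \eqref{eq:sign}, on each of them
$h_1$, $h_2$, $\beta_1(X)$, $\beta_2(X)$ all have the sign of $\cc$, which is non-zero
because $h_2\ne0$. Therefore $\beta(hX)>0$ on $U_1\cap U_2$. The rest of $M$ is covered
by the interiors of $\{\chi=0\}$ and $\{\chi=1\}$. On these two disjoint open sets the
required metric is already given, and Lemma \ref{lem:metric} extends it to $M$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:main}]
Take $(\beta,h)$ from Proposition \ref{prop:global}. The field $u=hX$ is
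divergence-free and tangent to $\partial M$, and $u^\flat=\beta\in[\alpha]$ for a
compatible metric. Since $i_u\dd\beta=-hF\,\dd F$, we only have to make the closed form
$hF\,\dd F$ exact.

This form descends to each edge of $\Gamma$. We define its primitive $B$ at the
vertices, taking them in order of increasing $F$. If a vertex $v$ has no incoming edge,
put $B(v)=0$. Otherwise each incoming edge $e_j$, starting at a vertex $v_j$,
prescribes for $B(v)$ the value
\[
B_j=B(v_j)+\int_{e_j}hF\,\dd F .
\]
If there is one such edge, we accept this value. If there are two, then $v$ is a figure
eight, so $h(v)\ne0$. Just below $v$, the product $hF$ therefore has the same sign
$\sigma=\pm1$ on both edges (also when $F(v)=0$). Number the edges so that
$\sigma B_1\le\sigma B_2$. Let $\rho\ge0$ be a non-zero bump function supported in this
part of $e_1$, and replace $h$ by $(1+a\rho)h$ with $a\ge0$. This adds
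$a\int_{e_1}\rho\,|hF|\,\dd F$ to $\sigma B_1$, so a suitable $a$ gives $B_1=B_2$, and
we take this value as $B(v)$. No other edge is affected. The pair remains adapted by
Lemma \ref{lem:metric}, since $\beta(hX)$ remains positive on the support of $\rho$.

Integrating along the edges now gives a continuous function $B$ on $\Gamma$, and hence
on $M$, with $\dd B=hF\,\dd F$ off the critical levels. By continuity, near a point of
a critical level $B$ differs by a constant from a smooth local primitive of
$hF\,\dd F$. So $B$ is smooth and \eqref{eq:euler} holds. Thus $u=hX$ is a steady flow
with $[u^\flat]=[\alpha]\in\mathcal O$.
\end{proof}

\subsection{The case of closed surfaces}

Let $\partial M=\varnothing$. Denote by $f$ the function on $\Gamma$ induced by $F$,
and by $\mu$ the pushforward of the area to $\Gamma$. By the Stokes formula,
$\dd\cc=f\,\dd\mu$ along edges, and at each vertex the limits of $\cc$ along incoming
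edges have the same sum as those along outgoing edges. In particular, $\cc$ tends to
zero at 1-valent vertices. As in \cite{IK}, we now call any function on the open edges
with these two properties a circulation function. It is determined by one value on each
edge, so these functions form a finite-dimensional affine space. A circulation function
is \emph{totally negative} if all its limits at 3-valent vertices are negative.

\begin{theorem}[Izosimov--Khesin]\label{thm:closed}
For a closed surface, a circulation function is balanced if and only if it is totally
negative. Hence total negativity characterizes the Morse-type orbits admitting a steady
flow. The totally negative functions form a bounded open convex polytope, possibly
empty, among all circulation functions on $(\Gamma,f,\mu)$.
\end{theorem}

\begin{proof}
A totally negative function is balanced. For the converse, it suffices to show that a
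balanced $\cc$ is nowhere positive. Let $P\subset\Gamma$ be the set where $\cc>0$,
together with the 3-valent vertices at which the limits are positive. Suppose that
$P\ne\varnothing$, and let $x$ minimize $f$ on the closure of $P$. Every point of $P$
has lower points of $P$ nearby, so $x\notin P$. Nor is $x$ a 3-valent vertex with
negative limits. So $\cc$ tends to zero at $x$ and is positive at points arbitrarily
close above $x$. As $\dd\cc=f\,\dd\mu$, this forces $f(x)\ge0$, whence $f\ge0$ on $P$.
The same argument at a maximum gives $f\le0$ on $P$. This is impossible, since $P$
contains an interval on which $f$ strictly increases.

Total negativity is a finite system of strict affine inequalities, so it only remains
to prove boundedness. For a regular value $t$ of $F$, integrating $\dd\cc=f\,\dd\mu$
over the part of $\Gamma$ below $t$ gives
\[
\sum_{f(x)=t}\cc(x)=\int_{\{f<t\}}f\,\dd\mu\ \ge\ -\int_M|F|\,\omega .
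\]
If $\cc$ is totally negative, we have just seen that no term on the left is positive.
So each term lies between $-\int_M|F|\,\omega$ and $0$.
\end{proof}

\section{Appendix A: Birkhoff normal form at a critical point}

\begin{proof}[Proof of Lemma \ref{lem:birkhoff}]
Choose Darboux coordinates centered at $O$. After a linear symplectic change, the
quadratic part of $F$ is $as$ with $a\ne0$. Write $2s=zw$, where $z,w$ are $p\pm iq$ at
an extremum and $p\pm q$ at a saddle. The Poisson bracket with $s$ multiplies $z^jw^k$
by $j-k$ times a non-zero constant. Hence every real homogeneous polynomial of degree
$n$ has the form $\{s,K\}$, with $K$ real and homogeneous of degree $n$, up to a
multiple of $s^{n/2}$ when $n$ is even.

For $n\ge3$, the time-one map of the Hamiltonian $K$ differs from the identity by terms
of degree at least $n-1$. It changes the degree $n$ part of $F$ by $\pm a\{s,K\}$ and
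preserves the parts of lower degree. Applying such maps for $n=3,4,\dots$, we get a
formal symplectic change of coordinates that turns $F$ into a power series in $s$ with
linear coefficient $a$. By Borel's lemma, every formal power series is the Taylor
series of a smooth function. Applied to the two new coordinates and to the series in
$s$, it gives the required $p$, $q$ and $\zeta$.
\end{proof}

\end{document}
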